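\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\kt}{K_\Theta}
\newcommand{\vep}{\varepsilon}
\newcommand{\dd}{\mathbb{D}}
\newcommand{\tz}{\mathbb{T}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\diam}{diam}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}

\title[Splitting Bessel sequences of reproducing kernels]
{An elementary proof of the Feichtinger conjecture for two classes
of kernels in model subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Inner function, model subspace, reproducing kernel,
Bessel sequence, Riesz sequence, Feichtinger conjecture, Hilbert's inequality}

\begin{document}

\begin{abstract}
Baranov and Dyakonov showed that a Bessel sequence of normalized
reproducing kernels $\tilde k_{\lambda_n}$ in $\kt=H^2\ominus\Theta H^2$
is a finite union of Riesz basic sequences if
$\sup_n|\Theta(\lambda_n)|<1$, and also if $\Theta$ is one-component.
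We derive both theorems from one elementary estimate of the Gram matrix.
The proof uses no interpolation theory, no Clark bases and no form of
the Kadison--Singer theorem, and it produces almost orthonormal pieces.
\end{abstract}

\maketitle

\section{Introduction}

Let $\{h_n\}$ be unit vectors in a Hilbert space. They form a
{\it Bessel sequence} with bound $B$ if
$\sum_n|\langle h,h_n\rangle|^2\le B\|h\|^2$ for all $h$. They form a
{\it Riesz basic sequence} if $\|\sum c_nh_n\|^2$ is comparable to
$\sum|c_n|^2$, uniformly over finite sums. Given $\vep\in(0,1)$, we call
them {\it $\vep$-orthonormal} if all finite sums satisfy
$$
(1-\vep)\sum_n|c_n|^2\le\Big\|\sum_nc_nh_n\Big\|^2\le(1+\vep)\sum_n|c_n|^2.
$$
Such a sequence is, in particular, a Riesz basic sequence.

Feichtinger asked whether a Bessel sequence of unit vectors is always a
finite union of Riesz basic sequences. The question is equivalent to the
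Kadison--Singer problem, as is its $\vep$-orthonormal version \cite{ct}.
Marcus, Spielman and Srivastava \cite{mss} answered it affirmatively by
means of interlacing families and real stable polynomials. Recent
algorithmic proofs \cite{ej,kat} rest instead on a walk guided by a
matrix potential.

For reproducing kernels one may hope for a direct argument. In the Hardy
space such an argument is classical, whereas for the class of all Hilbert
spaces contractively contained in it the question is as hard as the
general one; see Lata and Paulsen \cite{lp}. This note concerns the two
intermediate cases settled by Baranov and Dyakonov \cite{bd}. The results
are thus known, and our contribution is a short, self-contained proof.

\section{Main results}

Let $\Theta$ be a nonconstant inner function on the unit disk $\dd$, and
let $\kt=H^2\ominus\Theta H^2$ be the associated {\it model subspace}.
Its reproducing kernels, and their normalizations, are
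$$
k_\lambda(z)=\frac{1-\ov{\Theta(\lambda)}\Theta(z)}{1-\ov\lambda z},
\qquad \tilde k_\lambda=\frac{k_\lambda}{\|k_\lambda\|_2}.
$$
Besides $\lambda\in\dd$, we admit every point $\lambda$ of the circle
$\tz$ at which $\kt$ has a reproducing kernel. At such a point
$\Theta(\lambda)$ is the unimodular radial limit, and
$k_{r\lambda}\to k_\lambda$ in norm as $r\to1$
\cite[Chapter VI]{sar}. The function $\Theta$ is called
{\it one-component} if the set $\{z\in\dd:|\Theta(z)|<\kappa\}$ is
connected for some $\kappa\in(0,1)$.

The following statements contain Theorems 2.1 and 2.2 of \cite{bd},
respectively.

\begin{Thm}\label{t1}
Let $\{\tilde k_{\lambda_n}\}$ be a Bessel sequence in $\kt$ with bound
$B$, and suppose that $\gamma:=\sup_n|\Theta(\lambda_n)|<1$. For every
$\vep\in(0,1)$, the sequence is a union of at most $N(B,\gamma,\vep)$
disjoint $\vep$-orthonormal subsequences.
\end{Thm}

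\begin{Thm}\label{t2}
Let $\Theta$ be one-component, and let $\{\tilde k_{\lambda_n}\}$,
$\lambda_n\in\dd\cup\tz$, be a Bessel sequence in $\kt$ with bound $B$.
For every $\vep\in(0,1)$, the sequence is a union of at most
$N(B,\Theta,\vep)$ disjoint $\vep$-orthonormal subsequences.
\end{Thm}

In \cite{bd}, the first theorem is obtained from Carleson's interpolation
theory with Earl's estimate, Mills' lemma and the
Hruscev--Nikol'skii--Pavlov criterion. The second then requires
Aleksandrov's estimates, a decomposition of the disk into Carleson squares
and a stability theorem for Clark bases.

Of these tools we keep only the combinatorial lemma of Mills, whose short
proof is included. The point is that the Gram matrix of the kernels equals
$I+H-DHD^*$, where $D$ is a diagonal contraction and $H$ is a weighted
Cauchy matrix with zero diagonal. One application of Mills' lemma makes
$H$ small on each piece. Theorem \ref{t1} needs no outside result.
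Theorem \ref{t2} uses two further textbook facts, stated in Section 4:
analytic continuation of inner functions and the Hardy--Littlewood
maximal theorem.

Section 3 contains a splitting criterion and the proof of
Theorem \ref{t1}. In Section 4 we estimate the norms of the kernels for
one-component functions, and Section 5 completes the proof of
Theorem \ref{t2}.

We write $X\lesssim Y$ for $X\le CY$, and $X\asymp Y$ for
$X\lesssim Y\lesssim X$, where $C$ depends only on $\Theta$ (and the
chosen level $\kappa$). Matrix norms are operator norms on $\ell^2$. We
often use that $\|X\|\le\|Y\|$ if $|X_{nm}|\le Y_{nm}$ for all $n,m$.

\section{Proof of Theorem \ref{t1}}

For points $\lambda_n$ of the closed disk, put
$a_{nm}=|1-\lambda_n\ov\lambda_m|$. Then $a_{nm}\ge1-|\lambda_n|$ and
$a_{nm}\ge|\lambda_n-\lambda_m|$. The latter gives
$a_{nk}\le a_{nm}+|\lambda_m-\lambda_k|\le a_{nm}+a_{mk}$.

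Our first lemma is a relative of the weighted Hilbert inequalities of
Montgomery--Vaughan \cite{mv} and Montgomery--Vaaler \cite{mva}. Step 1 of
its proof adapts the squaring argument used for those inequalities (see
\cite{pr} and \cite[Section 3]{ya}), known in function theory as the
Vinogradov--Senichkin test. In Step 2 we push the points into the disk and
then majorize the Cauchy kernel by the Poisson kernel, a device familiar
from Carleson's embedding theorem; cf. \cite{nik}.

\begin{Lem}\label{hilb}
Let $\lambda_n\in\dd\cup\tz$ and $d_n>0$ be finite families with
$d_n\ge1-|\lambda_n|$. Suppose that $L\ge1$, $0<\eta\le1$ and, for each $n$,
\begin{equation}\label{hyp}
d_n\le La_{nm}\quad(m\ne n),\qquad
\sum_{m\ne n}\frac{d_nd_m}{a_{nm}^2}\le\eta.
\end{equation}
Then the matrix $H$ given by $H_{nn}=0$ and
$H_{nm}=\sqrt{d_nd_m}/(1-\lambda_n\ov\lambda_m)$, $m\ne n$, satisfies
$\|H\|\le52L\eta^{1/4}$.
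\end{Lem}

\begin{proof}
{\it Step 1.} Let $M$ and $R=M+M^*$ have zero diagonal and off-diagonal
entries
$$
M_{nm}=\frac{d_n^{3/2}d_m^{1/2}}{a_{nm}^2},\qquad
R_{nm}=\frac{\sqrt{d_nd_m}\,(d_n+d_m)}{a_{nm}^2}.
$$
By \eqref{hyp}, $(MM^*)_{nn}\le L^2\eta$. For $k\ne n$, the inequality
$a_{nk}^2\le2(a_{nm}^2+a_{km}^2)$ yields
\begin{align*}
(MM^*)_{nk}
&=(d_nd_k)^{3/2}\sum_{m\ne n,k}\frac{d_m}{a_{nm}^2a_{km}^2}\\
&\le\frac{2(d_nd_k)^{3/2}}{a_{nk}^2}
\sum_{m\ne n,k}\Big(\frac{d_m}{a_{nm}^2}+\frac{d_m}{a_{km}^2}\Big)
\le2\eta R_{nk}.
\end{align*}
Hence $\|R\|^2\le4\|MM^*\|\le4L^2\eta+8\eta\|R\|$, and so
$$
\|R\|\le2L\sqrt\eta+8\eta\le10L\sqrt\eta.
$$

{\it Step 2.} Set $K=\eta^{-1/4}\ge1$ and $t_n=(1+2Kd_n)^{1/2}$. For a
pair $n,m$, abbreviate $t=t_nt_m$ and $u=\lambda_n\ov\lambda_m$, and define
\begin{align*}
S_{nm}&=\sqrt{d_nd_m}\,\sum_{j\ge0}\frac{u^j}{t^{j+1}}
=\frac{\sqrt{d_nd_m}}{t-u},\\
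P_{nm}&=S_{nm}+\sqrt{d_nd_m}\,\sum_{j\ge1}\frac{\ov u^{\,j}}{t^{j+1}}
=\sqrt{d_nd_m}\;\frac{t^2-|u|^2}{t\,|t-u|^2}.
\end{align*}
Each term of either series has the form $x_n\ov x_m$, so it is a positive
semidefinite matrix. Thus $0\le S\le P$ as operators, and $\|S\|\le\|P\|$.

On the diagonal we have $t-u\ge2Kd_n$, whence $P_{nn}\le2S_{nn}\le1/K$.
Off the diagonal we use
$$
|t-u|\ge a_{nm},\qquad t-1\le K(d_n+d_m),\qquad t-|u|\le2K(d_n+d_m).
$$
Here the second inequality is the arithmetic--geometric mean inequality,
and the third follows from it because $1-|u|\le d_n+d_m$. We obtain
$$
|H_{nm}-S_{nm}|=\frac{\sqrt{d_nd_m}\,(t-1)}{a_{nm}|t-u|}\le KR_{nm},
\qquad 0\le P_{nm}\le4KR_{nm}.
$$
Therefore
$\|H\|\le\|H-S\|+\|P\|\le2/K+5K\|R\|\le52L\eta^{1/4}$.
\end{proof}

Next comes Mills' lemma, in the version with $N$ classes; see
\cite[Chapter X, Section 1]{ga} and \cite{bhkw}.

\begin{Lem}\label{mills}
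Let $(q_{nm})$ be a finite or countable symmetric matrix with nonnegative
entries and row sums at most $A$. For every $N\ge1$, the indices can be
divided into $N$ classes so that
$\sum_{m\in J,\,m\ne n}q_{nm}\le A/N$ for each class $J$ and each $n\in J$.
\end{Lem}

\begin{proof}
For a finite matrix, choose a division minimizing the sum of $q_{nm}$ over
pairs of distinct indices in the same class. Given $n$, some class $J'$
has $\sum_{m\in J',\,m\ne n}q_{nm}\le A/N$. If the class of $n$ violated
this bound, moving $n$ to $J'$ would decrease the total. For an infinite
matrix, divide $\{1,\dots,p\}$ for each $p$, and pass to a subsequence of
$p$'s along which the class of every index stabilizes.
\end{proof}

We now return to $\kt$. From here on, let
$$
d(\lambda)=\|k_\lambda\|_2^{-2},\qquad d_n=d(\lambda_n).
$$
In the open disk $d(\lambda)=(1-|\lambda|^2)/(1-|\Theta(\lambda)|^2)$, so
$d(\lambda)\ge1-|\lambda|$ wherever $d$ is defined. Both theorems will
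follow from the next criterion, in which $\Theta$ is arbitrary.

\begin{Lem}\label{crit}
Suppose that, for some $A\ge1$,

{\rm(i)} $d_n\le A(d_m+a_{nm})$ for all $n,m$;

{\rm(ii)} $\displaystyle\sum_m\frac{d_nd_m}{(a_{nm}+d_n)^2}\le A$ for all $n$.

\noindent
Then, for every $\vep\in(0,1)$, the sequence $\{\tilde k_{\lambda_n}\}$ is
a union of at most $N(A,\vep)$ disjoint $\vep$-orthonormal subsequences.
\end{Lem}

\begin{proof}
Put $L=2(A+1)$, $\eta=(\vep/(104L))^4$ and $s_{nm}=a_{nm}+d_n+d_m$. By
(ii), Lemma \ref{mills} applies to $q_{nm}=d_nd_m/s_{nm}^2$. Taking
$N=\lceil AL^2/\eta\rceil$, we get classes $J$ with
\begin{equation}\label{small}
\sum_{m\in J,\,m\ne n}\frac{d_nd_m}{s_{nm}^2}\le\frac\eta{L^2},
\qquad n\in J.
\end{equation}
Let $n\ne m$ lie in one class, say with $d_m\le d_n$. Then \eqref{small}
gives $d_m\le s_{nm}/L$, and (i) gives
$$
s_{nm}\le\frac L2(d_m+a_{nm})\le\frac12s_{nm}+\frac L2a_{nm}.
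$$
Thus $s_{nm}\le La_{nm}$. Together with \eqref{small}, this shows that
every finite subset of a class satisfies \eqref{hyp}.

The Gram matrix $G$ of such a subset has ones on the diagonal, and its
other entries are
$$
G_{nm}=\langle\tilde k_{\lambda_m},\tilde k_{\lambda_n}\rangle
=\big(1-\Theta(\lambda_n)\ov{\Theta(\lambda_m)}\big)H_{nm}.
$$
In other words, $G-I=H-DHD^*$ with $D={\rm diag}\,(\Theta(\lambda_n))$.
Since $\|D\|\le1$, Lemma \ref{hilb} yields $\|G-I\|\le2\|H\|\le\vep$.
\end{proof}

The Bessel property will be used only on single kernels. Applied to $k_z$
with $z\in\dd$, it reads $\sum_md_m|k_z(\lambda_m)|^2\le B/d(z)$, and
therefore
\begin{equation}\label{test}
\sum_m\frac{d(z)\,d_m}{|1-\ov z\lambda_m|^2}\le\frac B{(1-|\Theta(z)|)^2}.
\end{equation}

Under the hypotheses of Theorem \ref{t1}, all $\lambda_n$ lie in $\dd$ and
$$
d_n\le\frac{1-|\lambda_n|^2}{1-\gamma^2}\le\frac{2a_{nm}}{1-\gamma^2},
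$$
which gives (i). Condition (ii) follows from \eqref{test} with
$z=\lambda_n$. Lemma \ref{crit} now proves Theorem \ref{t1}. \qed

\section{Norms of kernels and the level set}

Assume that $\Omega=\{z\in\dd:|\Theta(z)|<\kappa\}$ is connected. This
open set is nonempty, as $\Theta$ is a nonconstant inner function. Define
$$
\delta(z)=\inf_{w\in\Omega}|1-\ov wz|,\qquad z\in\mathbb C.
$$
Then $|\delta(z)-\delta(z')|\le|z-z'|$, and $1-|z|\le\delta(z)\le2$ in the
closed disk.

We recall two classical facts \cite[Chapter II, Sections 6 and 3]{ga}.
First, if $|\Theta|$ is bounded away from zero near a point of $\tz$, then
$\Theta$ continues analytically across $\tz$ near that point, by the
formula $\Theta(z)=1/\ov{\Theta(1/\ov z)}$. Second, for $f\in H^2$ the
nontangential maximal function
$$
f^*(\zeta)=\sup\{|f(u)|:\ u\in\dd,\ |\zeta-u|<2(1-|u|)\},\qquad\zeta\in\tz,
$$
satisfies $\|f^*\|_2\le C\|f\|_2$ with an absolute constant $C$.

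The following estimate is known in substance. It goes back to Aleksandrov
\cite{al}; see \cite[Section 3]{bb} for the half-plane. We prove it
directly from the definition.

\begin{Lem}\label{norm}
We have $d(z)\asymp\delta(z)$ at all points of $\dd\cup\tz$ where $k_z$
exists.
\end{Lem}

\begin{proof}
By taking radial limits, we may assume that $z\in\dd$.

{\it The lower bound for $d$.} If $|v|\ge1$ and $\delta(v)>0$, then
$1/\ov v$ lies outside the closure of $\Omega$. So reflection extends
$\Theta$ analytically to the open set $\{\delta>0\}$, with
$|\Theta|\le1/\kappa$ there. This set contains the open disk with center
$z$ and radius $\delta(z)$. By Cauchy's estimate,
$|\Theta'|\le2/(\kappa\delta(z))$ within distance $\delta(z)/2$ of $z$.
It follows that
$$
1-|\Theta(z)|\le\frac{2(1-|z|)}{\kappa\,\delta(z)}.
$$
Indeed, if $1-|z|\le\delta(z)/2$, we integrate $\Theta'$ from $z$ to a
nearest point of $\tz$; otherwise the right-hand side exceeds $1$.
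Consequently $d(z)\ge\kappa\delta(z)/4$.

{\it The upper bound for $d$.} Fix $w\in\Omega$ and put
$r=|1-\ov wz|\le2$. Let $V$ be the component of
$\{u\in\Omega:|u-w|<r\}$ that contains $w$. As $\Omega$ is connected,
either $V=\Omega$ or $V$ approaches the circle $|u-w|=r$. In both cases
$\diam V\ge\min(r,\diam\Omega)\gtrsim r$. For $u\in V$ we have
$|1-\ov zu|\le2r$, and hence $|k_z(u)|\ge(1-\kappa)/(2r)$.

Let $E\subset\tz$ be the union of the arcs
$$
E_u=\{\zeta\in\tz:|\zeta-u|<2(1-|u|)\},\qquad u\in V.
$$
Nearby points $u$ have overlapping arcs and $V$ is connected, so $E$ is an
arc or the whole circle. Its length satisfies $|E|\ge|E_u|\ge2(1-|u|)$ for
all $u\in V$. Thus every point of $V$ is within $|E|/2$ of $E$, which
gives $2|E|\ge\diam V\gtrsim r$. Since $k_z^*\ge(1-\kappa)/(2r)$ on $E$,
$$
\frac1{d(z)}=\|k_z\|_2^2\gtrsim\|k_z^*\|_2^2
\gtrsim\frac{|E|}{r^2}\gtrsim\frac1r.
$$
Taking the infimum of $r$ over $w\in\Omega$, we get $d(z)\lesssim\delta(z)$.
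\end{proof}

\section{Proof of Theorem \ref{t2}}

We check the conditions of Lemma \ref{crit}. Condition (i) is immediate
from Lemma \ref{norm}:
$$
d_n\asymp\delta(\lambda_n)\le\delta(\lambda_m)+|\lambda_n-\lambda_m|
\lesssim d_m+a_{nm}.
$$

For (ii), consider the points $z_n=\lambda_n/(1+d_n)\in\dd$, which satisfy
$|z_n-\lambda_n|\le d_n$. Since $d_n\lesssim1$ by Lemma \ref{norm}, we have
$$
d_n\lesssim\frac{d_n}{1+d_n}\le1-|z_n|\le d(z_n)
\lesssim\delta(z_n)\le\delta(\lambda_n)+d_n\lesssim d_n.
$$
So $d(z_n)\asymp d_n\asymp1-|z_n|$, and
$$
1-|\Theta(z_n)|^2=\frac{1-|z_n|^2}{d(z_n)}\gtrsim1.
$$
Finally, $|1-\ov z_n\lambda_m|\le a_{nm}+d_n$. Inequality \eqref{test}
with $z=z_n$ therefore gives
$$
\sum_m\frac{d_nd_m}{(a_{nm}+d_n)^2}
\lesssim\sum_m\frac{d(z_n)\,d_m}{|1-\ov z_n\lambda_m|^2}\lesssim B.
$$
This is (ii), and Lemma \ref{crit} completes the proof. \qed

\end{document}
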